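\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\dcf}{\operatorname{DCF}}
\newcommand{\acf}{\operatorname{ACF}}
\newcommand{\mr}{\operatorname{RM}}

\title[Primitive differential-algebraic permutation groups]{Primitive differential-algebraic permutation groups and the adjoint representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

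\begin{document}

\begin{abstract}
A short proof is given of the theorem of Freitag, Jimenez, and Moosa that the connected finite rank definably primitive permutation groups of $\dcf_0$ are, up to definable isomorphism, algebraic permutation groups in the constants.
No use is made of the O'Nan-Scott analysis, of Cassidy's theorem on simple groups, or of Manin kernels.
It is also shown that connectedness is unnecessary.
As an application, the reduction of the Borovik-Cherlin conjecture from $\dcf_0$ to $\acf_0$ is shortened.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent
In classical Lie theory a connected group is recovered, up to its centre, from its action on its Lie algebra.
When the group is defined by differential equations, the Lie algebra carries a linear differential equation as well, and solving it brings the action down to the field of constants.
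In this article we use that principle to give a short proof of the main theorem of Freitag, Jimenez, and Moosa~\cite{FJM}.

The setting is the theory $\dcf_0$ of differentially closed fields of characteristic zero.
A {\em definable permutation group} $(G,S)$ consists of a definable group $G$ and a definable, faithful, transitive action on a set $S$.
It has {\em finite rank} if each element of $G$ generates a differential field of finite transcendence degree over a differential field of definition.
This is the same as asking that $G$ have finite Morley rank.
We call $(G,S)$ {\em algebraic in the constants} if it is definably isomorphic to the constant points of an algebraic group acting on a variety, all defined over the constants.

We now describe the results and their relation to earlier work.

\smallskip
\subsection{Definably primitive permutation groups}
One says that $(G,S)$ is {\em definably primitive} if the only definable equivalence relations on $S$ preserved by $G$ are equality and $S\times S$.
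The following is \cite[Theorem~A]{FJM}.

\begin{customthm}{A}
\label{A}
In $\dcf_0$, a connected definably primitive permutation group of finite rank is algebraic in the constants.
\end{customthm}

The proof in~\cite{FJM}, which is the only one we know of, runs through the cases of the O'Nan-Scott theorem of Macpherson and Pillay~\cite{MP}.
To settle them it calls on Cassidy's classification of simple differential-algebraic groups~\cite{Cassidy}, the classification of finite rank definable fields, the finiteness of the outer automorphism group of a simple algebraic group, and Manin kernels of abelian varieties.

Our proof, given as Theorem~\ref{main} below, uses none of these.
It looks at the centre of $G$ rather than the socle.
If the centre is trivial then the adjoint representation is faithful, and in a suitable basis its matrices have constant entries.
If the centre is nontrivial then primitivity makes $G$ commutative and torsion-free, and a comparison of function fields shows that $G$ is a vector space over the constants.
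Apart from basic model theory, we need only Weil's group chunk theorem and textbook facts about algebraic groups.
A few more lines remove the hypothesis of connectedness, see Corollary~\ref{disconnected}.

Several ingredients are known, although we prove them in full.
The embedding in Lemma~\ref{embed}, with its proof, is Pillay's~\cite[Chapter~III, Lemma~1.1]{MMP}, and is used in~\cite{FJM} too.
That $G/Z(G)$ comes from the constants (Proposition~\ref{adjoint}) is due to Buium~\cite{Buium} and to Kowalski and Pillay~\cite[Theorem~2.10]{KP}, in the language of algebraic $D$-groups.
The linear differential equation on the Lie algebra is a familiar tool in that subject, see also~\cite{PZ} and~\cite[\S2.3]{BP}.
Lemma~\ref{torsionfree}, on torsion-free groups, is probably folklore, and extends the commutative case of~\cite[Lemma~2.2]{FJM}.
Our contribution is to observe that the last two statements already yield Theorem~\ref{A}, and to derive each of them in a few lines from the embedding.

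\smallskip
\subsection{The Borovik-Cherlin Conjecture}
A finite rank permutation group $(G,S)$ is {\em generically $\mu$-transitive} if some orbit of $G$ on $S^\mu$ has complement of Morley rank less than $\mu\mr(S)$.
One of the applications in~\cite{FJM}, Theorem~C there, is the following case of a conjecture of Borovik and Cherlin~\cite{BC}.

\begin{customthm}{B}
\label{B}
In $\dcf_0$, let $(G,S)$ be a connected permutation group of finite rank that is generically $(n+2)$-transitive, where $n=\mr(S)>0$.
Then $(G,S)$ is definably isomorphic to the constant points of $\PGL_{n+1}$ acting on $\mathbb P^n$.
\end{customthm}

This is Theorem~\ref{bc} below.
As in~\cite{FJM}, it is deduced from the case of algebraic groups, which is due to Freitag and Moosa~\cite{FM}.
But we need neither an induction nor a reduction to primitive actions: we show directly that the centre is trivial.

\smallskip
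\subsection{Several derivations}
The proof of Theorem~\ref{A} adapts to finitely many commuting derivations, as we explain in Section~\ref{other}.

\bigskip
\section{Definably primitive permutation groups in $\dcf_0$}
\label{primitive}

\noindent
This section contains the whole proof of Theorem~\ref{A}.
Fix a saturated model $(\calU,\delta)$ of $\dcf_0$ with field of constants $\calC$.
Definability is with parameters, and algebraic groups over $\calU$ are identified with their $\calU$-points.
For a differential field $k$ and a tuple $a$, we write $k(a)$ for the field, and $k\langle a\rangle$ for the differential field, generated by $a$ over $k$.

We use the following basic model theory freely, see~\cite[Chapter~II]{MMP} and~\cite{Poizat}.
The theory is $\omega$-stable and eliminates imaginaries.
The definable closure of $a$ over $k$ is $k\langle a\rangle$, and independent tuples generate algebraically independent differential fields.
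The field $\calC$ is algebraically closed, and the definable subsets of $\calC^n$ are the constructible ones.
A connected definable group has a unique generic type, which is definable and invariant under left and right translation.

We also need two classical facts.
The first is the group chunk theorem~\cite{Weil}.

\begin{fact}[Weil]
\label{weil}
Let $V$ be an irreducible variety over an algebraically closed field $k$, and let $(x,y)\mapsto x*y$ be a rational map $V\times V\dashrightarrow V$ over $k$.
Suppose that, for independent generic points $x,y,z$ of $V$,
$$k(x,y)=k(x,x*y)=k(x*y,y)\quad\text{and}\quad(x*y)*z=x*(y*z).$$
Then there are a connected algebraic group $E$ and a birational map $\phi:V\dashrightarrow E$, both over $k$, such that $\phi(x*y)=\phi(x)\phi(y)$ for independent generic $x,y$.
\end{fact}

For the second, let $E$ be a connected algebraic group over $\calU$ with function field~$F$.
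Each $x\in E$ gives automorphisms $\lambda_x,\rho_x$ of $F$, by $(\lambda_xf)(y)=f(xy)$ and $(\rho_xf)(y)=f(yx)$.
The {\em Lie algebra} $L$ of $E$ is the space of $\calU$-linear derivations of $F$ that commute with every $\lambda_x$.
A $\calU$-basis of $L$ is an $F$-basis of $\Der_{\calU}(F)$.
The {\em adjoint representation} is the morphism $\Ad:E\to\GL(L)$ given by $\Ad(x)X=\rho_xX\rho_x^{-1}$.

\begin{fact}
\label{alg}
Let $E$ be a connected algebraic group over $\calU$.
\begin{itemize}
\item[(a)] The kernel of $\Ad$ is the centre of $E$.
\item[(b)] If $E$ is commutative then its $n$-torsion is finite for every $n\geq1$.
If it is moreover torsion-free then $E\cong\mathbb G_a^d$ for some $d$.
\end{itemize}
\end{fact}

Both parts are standard in characteristic zero, see~\cite{Milne}.
Part~(a) holds because an automorphism of $E$ is determined by its differential.
For~(b), Chevalley's theorem presents $E$ as an extension of an abelian variety $A$ by some $\mathbb G_a^d\times\mathbb G_m^s$.
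As the latter is divisible, torsion points of $A$ lift to torsion points of $E$.
So if $E$ is torsion-free then $A=0$ and $s=0$.

We begin with Pillay's embedding, keeping track of the function field.

\begin{lemma}
\label{embed}
Let $G$ be a connected definable group of finite rank, defined over a small algebraically closed differential field $k$.
Up to $k$-definable isomorphism, $G$ is a subgroup of a connected algebraic group $E$ over $k$ such that
\begin{equation}
\label{star}
\text{every generic $a\in G$ over $k$ is a generic point of $E$, and $k\langle a\rangle=k(a)$.}\tag{$*$}
\end{equation}
In particular, $G$ is Zariski dense in $E$.
\end{lemma}

\begin{proof}
Let $a\in G$ be generic over $k$.
By finite rank, some $\delta^ra$ is algebraic over $k(a,\dots,\delta^{r-1}a)$.
Differentiating minimal polynomials gives $\delta^{r+1}a\in k(a,\dots,\delta^ra)$, so this last field is $k\langle a\rangle$.
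Replacing $G$ by its image under $g\mapsto(g,\delta g,\dots,\delta^rg)$, we may assume that $k\langle a\rangle=k(a)$.

Let $V$ be the Zariski locus of $a$ over $k$.
If $a,b$ are independent generics of $G$ then so are any two of $a,b,ab$, and the third is definable over those two.
Hence $k(a,b)=k(a,ab)=k(ab,b)$.
So the group law on independent generics is given by a rational map satisfying the hypotheses of Fact~\ref{weil}.
Let $\phi:V\dashrightarrow E$ be as in its conclusion, and for $g\in G$ set
$$\iota(g):=\phi(ga)\phi(a)^{-1},\qquad\text{where $a$ is generic over $k\langle g\rangle$.}$$
Replacing $a$ by $ab$, with $b$ generic over $k\langle g,a\rangle$, multiplies both $\phi(ga)$ and $\phi(a)$ on the right by $\phi(b)$.
So independent choices of $a$ give the same value, and hence, by comparison with a third, all choices do.
The map $\iota$ is $k$-definable because the generic type is.
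It is a homomorphism because, for $a$ generic over $k\langle g,h\rangle$,
$$\iota(gh)=\phi(gha)\phi(ha)^{-1}\cdot\phi(ha)\phi(a)^{-1}=\iota(g)\iota(h).$$
It is injective because $\phi$ is injective on generic points.
Finally, $\iota$ agrees with the birational map $\phi$ on generics of $G$, so $\iota(G)$ satisfies~\eqref{star}.
A generic of $\iota(G)$ over a larger differential field is still a generic point of $E$ over that field, whence density.
\end{proof}

The next two statements deal with the two cases of the theorem.

\begin{proposition}
\label{adjoint}
Let $G$ be a connected definable group of finite rank.
There is a definable homomorphism $G\to\GL_d(\calC)$, for some $d$, whose kernel is $Z(G)$.
\end{proposition}

\begin{proof}
Take $G\leq E$ as in Lemma~\ref{embed}, with $F$ and $L$ as above and $d=\dim E$.
Let $a$ realise the generic type of $G$ over $\calU$, in an elementary extension.
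By~\eqref{star} we can identify $F$ with $\calU(a)=\calU\langle a\rangle$, so that $\delta$ acts on $F$.
If $g\in G$ then $ga$ and $ag$ have the same type as $a$ over $\calU$.
That is, $\lambda_g$ and $\rho_g$ commute with $\delta$.

For $X\in L$, put
$$\nabla X:=\delta X-X\delta.$$
This is a derivation of $F$ that vanishes on $\calU$ and commutes with $\lambda_g$ for all $g\in G$.
Its coefficients with respect to a basis of $L$ are thus rational functions invariant under the Zariski dense subgroup $G$, and so they lie in $\calU$.
Hence $\nabla$ maps $L$ to $L$.
It is additive, and $\nabla(uX)=\delta(u)X+u\nabla X$ for $u\in\calU$.

In coordinates, then, $\nabla=\delta-A$ for a $d\times d$ matrix $A$ over $\calU$.
As $\calU$ is differentially closed, $\delta P=AP$ has a solution in $\GL_d(\calU)$.
Its columns give a basis $X_1,\dots,X_d$ of $L$ with $\nabla X_j=0$ for all $j$.
Let $g\in G$ and write $\Ad(g)X_j=\sum_im_{ij}X_i$.
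Since $\rho_g$ commutes with $\delta$, the map $\Ad(g)$ commutes with $\nabla$, and therefore
$$0=\Ad(g)\nabla X_j=\nabla\Ad(g)X_j=\sum_i\delta(m_{ij})X_i.$$
So all the $m_{ij}$ are constants: in this basis the morphism $\Ad$ sends $G$ into $\GL_d(\calC)$.
By Fact~\ref{alg}(a) its kernel on $G$ is $G\cap Z(E)$, which is $Z(G)$ by density.
\end{proof}

\begin{lemma}
\label{torsionfree}
A connected, commutative, torsion-free definable group $G$ of finite rank is definably isomorphic to $(\calC^m,+)$ for some $m$.
\end{lemma}

\begin{proof}
Take $G\leq E$ as in Lemma~\ref{embed}.
By density, $E$ is commutative.
Let $a\in G$ be generic over $k$ and let $n\geq 1$.
The $n$th power map is injective on $G$, so $a^n$ is interdefinable with $a$ over $k$.
In particular it has the same Morley rank, and is also generic.
Applying~\eqref{star} to both points,
$$k(a^n)=k\langle a^n\rangle=k\langle a\rangle=k(a).$$
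So the $n$th power map on $E$ is birational and, being a homomorphism, injective.
Thus $E$ is torsion-free, and by Fact~\ref{alg}(b) we may assume that $G\leq(\calU^d,+)$.

Now $\{c\in\calC:cG\subseteq G\}$ is a definable subgroup of $(\calC,+)$ containing $\mathbb Z$, so it is all of $\calC$.
Hence $G$ is a $\calC$-vector space.
Its dimension is at most $\mr(G)$, and a choice of basis gives the isomorphism.
\end{proof}

To pass from groups to actions we use the following observation.

\begin{lemma}
\label{action}
A definable permutation group $(G,S)$ is algebraic in the constants as soon as $G$ is a definable quotient of a definable subgroup of some $\GL_r(\calC)$.
\end{lemma}

\begin{proof}
Let $G_1\leq\GL_r(\calC)$ map definably onto $G$, with kernel $K$, and let $H\leq G_1$ be the stabiliser of a point of $S$.
The groups $K\leq H\leq G_1$ are constructible, hence Zariski closed, in $\GL_r(\calC)$.
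So $(G,S)$ is definably isomorphic to the algebraic action of $G_1/K$ on $G_1/H$.
\end{proof}

\begin{theorem}
\label{main}
Suppose $(G,S)$ is a connected definably primitive permutation group of finite rank in $\dcf_0$.
Then $(G,S)$ is algebraic in the constants.
\end{theorem}

\begin{proof}
By Lemma~\ref{action}, it is enough to embed $G$ definably in some $\GL_r(\calC)$.
If $Z(G)$ is trivial, Proposition~\ref{adjoint} does this.
So suppose it is not.

The orbits of a definable normal subgroup are the classes of a definable $G$-invariant equivalence relation.
Hence every nontrivial definable normal subgroup is transitive, and in particular $Z(G)$ is.
An element fixing $s\in S$ then fixes all of $Z(G)s=S$, so the action is regular and $G=Z(G)$.
Now every nontrivial definable subgroup is normal, hence transitive, hence equal to $G$.
As $G$ is connected and nontrivial, it is infinite, and so it has no nontrivial finite subgroups.
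By Lemma~\ref{torsionfree}, $G$ is definably isomorphic to $\calC^m$, which embeds in $\GL_{m+1}(\calC)$.
\end{proof}

\begin{corollary}
\label{disconnected}
Theorem~\ref{main} remains true when $G$ is not connected.
\end{corollary}

\begin{proof}
We may assume that $G$, and hence $S$, is infinite.
Let $N$ be the connected component of $G$.
It suffices to embed $N$ definably in some $\GL_r(\calC)$, since the induced representation of $G$ is then finite dimensional, definable, and faithful.
If $Z(N)$ is trivial, apply Proposition~\ref{adjoint}.
Otherwise $Z(N)$, being normal in $G$, is transitive, and as before $N=Z(N)$.
For each $n\geq 1$, the $n$-torsion of $N$ is normal in $G$, and is finite by Lemma~\ref{embed} and Fact~\ref{alg}(b).
It cannot be transitive, so it is trivial.
Now apply Lemma~\ref{torsionfree}.
\end{proof}

\bigskip
\section{Generically multiply transitive permutation groups}

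\noindent
Proposition~\ref{adjoint} makes no assumption of primitivity, and this gives a direct route to Theorem~\ref{B}.
We rely on the additivity of Morley rank for sets interpretable in a group of finite Morley rank~\cite[Chapter~2]{Poizat}, and on the $\acf_0$ case of the conjecture~\cite[Theorem~C]{FM}:

\begin{fact}[Freitag-Moosa]
\label{bcacf}
Over an algebraically closed field of characteristic zero, suppose a connected algebraic group acts faithfully, transitively, and generically $(e+2)$-transitively on a variety of dimension $e>0$.
Then the action is isomorphic to that of $\PGL_{e+1}$ on $\mathbb P^e$.
\end{fact}

\begin{theorem}
\label{bc}
Suppose $(G,S)$ is a connected, generically $(n+2)$-transitive permutation group of finite rank in $\dcf_0$, where $n=\mr(S)>0$.
Then $(G,S)$ is definably isomorphic to $\big(\PGL_{n+1}(\calC),\mathbb P^n(\calC)\big)$.
\end{theorem}

\begin{proof}
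The centre $Z$ of $G$ acts freely on $S$, since a central element that fixes one point fixes them all.
Let $\pi:S\to S'$ be the quotient by $Z$, and let $e=\mr(S')=n-\mr(Z)$.
Let $O\subseteq S^{n+2}$ be the generic orbit.
The fibres of $\pi$ all have the same rank, so $\pi(O)$ is a generic orbit in $(S')^{n+2}$.

If $e=0$ then $S'$ is a point, by connectedness.
Then $Z$ is transitive, so $G=Z$ has rank $n$, which contradicts $\mr(O)=n(n+2)$.
So $e>0$.
Let $K\geq Z$ be the kernel of the action on $S'$.
By Proposition~\ref{adjoint} and Lemma~\ref{action}, $(G/K,S')$ is algebraic in the constants.
As $e\leq n$, it is generically $(e+2)$-transitive, and Fact~\ref{bcacf} identifies it with $\big(\PGL_{e+1}(\calC),\mathbb P^e(\calC)\big)$.
Therefore
$$e(e+2)=\mr(G/K)\geq\mr(\pi(O))=e(n+2).$$
So $e=n$ and $Z$ is finite.
The orbits of $K$ on $S$ are now finite, so its connected component acts trivially and $K$ is finite.
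A finite normal subgroup of a connected group is central, so $K=Z$.

It remains to see that $Z$ is trivial.
As $Z$ is finite and the complement of $O$ has smaller rank, there is $x\in O$ with $Z^{n+2}x\subseteq O$.
Each of the $|Z|^{n+2}$ points of $Z^{n+2}x$ is of the form $gx$ with $g\in G$, and any such $g$ fixes $\pi(x)$.
But $\pi(x)$ lies in the generic orbit of $\PGL_{n+1}(\calC)$ on $\mathbb P^n(\calC)^{n+2}$, which consists of the projective frames and has trivial stabilisers.
So $g\in Z$.
It follows that $|Z|^{n+2}\leq|Z|$, and $Z$ is trivial.
\end{proof}

\bigskip
\section{Other theories}
\label{other}

\noindent
It is noted in~\cite[\S6]{FJM} that Theorem~\ref{A} also holds for commuting derivations $\delta_1,\dots,\delta_m$.
The proof in Section~\ref{primitive} carries over to that setting, with $\calC$ the field of total constants and with finite rank again meaning finite transcendence degree.
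Two steps change.
In Lemma~\ref{embed}, the tuple $(g,\delta g,\dots,\delta^rg)$ is replaced by the tuple of all partial derivatives of $g$ of order at most $r$.
In Proposition~\ref{adjoint}, one has operators $\nabla_iX=\delta_iX-X\delta_i$ on $L$, for $i=1,\dots,m$.
These commute by the Jacobi identity, so the resulting linear system is integrable, and $L$ has a basis killed by all of them.

Compact complex manifolds are treated in~\cite[\S6]{FJM} as well.
Our argument depends on the presence of a derivation and does not address that case.

\bigskip
\begin{thebibliography}{99}

\bibitem{BP}
D.~Bertrand and A.~Pillay.
A Lindemann-Weierstrass theorem for semi-abelian varieties over function fields.
{\em J. Amer. Math. Soc.}, 23(2):491--533, 2010.

\bibitem{BC}
A.~Borovik and G.~Cherlin.
Permutation groups of finite Morley rank.
In {\em Model theory with applications to algebra and analysis, Vol.~2}, London Math. Soc. Lecture Note Ser. 350, pages 59--124. Cambridge University Press, 2008.

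\bibitem{Buium}
A.~Buium.
{\em Differential algebraic groups of finite dimension}.
Lecture Notes in Mathematics 1506. Springer, 1992.

\bibitem{Cassidy}
P.~J. Cassidy.
The classification of the semisimple differential algebraic groups and the linear semisimple differential algebraic Lie algebras.
{\em J. Algebra}, 121(1):169--238, 1989.

\bibitem{FJM}
J.~Freitag, L.~Jimenez, and R.~Moosa.
Finite-dimensional differential-algebraic permutation groups.
{\em J. Inst. Math. Jussieu}, 2025.
Numbering refers to arXiv:2307.11220.

\bibitem{FM}
J.~Freitag and R.~Moosa.
Bounding nonminimality and a conjecture of Borovik-Cherlin.
{\em J. Eur. Math. Soc.}, 2025.
Numbering refers to arXiv:2106.02537.

\bibitem{KP}
P.~Kowalski and A.~Pillay.
Quantifier elimination for algebraic $D$-groups.
{\em Trans. Amer. Math. Soc.}, 358(1):167--181, 2006.

\bibitem{MP}
D.~Macpherson and A.~Pillay.
Primitive permutation groups of finite Morley rank.
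{\em Proc. London Math. Soc. (3)}, 70(3):481--504, 1995.

\bibitem{MMP}
D.~Marker, M.~Messmer, and A.~Pillay.
{\em Model theory of fields}.
Lecture Notes in Logic 5. Springer, 1996.

\bibitem{Milne}
J.~S. Milne.
{\em Algebraic groups}.
Cambridge Studies in Advanced Mathematics 170. Cambridge University Press, 2017.

\bibitem{PZ}
A.~Pillay and M.~Ziegler.
Jet spaces of varieties over differential and difference fields.
{\em Selecta Math. (N.S.)}, 9(4):579--599, 2003.

\bibitem{Poizat}
B.~Poizat.
{\em Stable groups}.
Mathematical Surveys and Monographs 87. American Mathematical Society, 2001.

\bibitem{Weil}
A.~Weil.
On algebraic groups of transformations.
{\em Amer. J. Math.}, 77:355--391, 1955.

\end{thebibliography}

\end{document}
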